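\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\newcommand{\E}{{\mathbb E}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\D}{{\cal D}_d}
\newcommand{\ch}{\{r_\gamma\}_{\gamma\in A}}
\newcommand{\hd}[1]{\par\medskip{\bf #1.}}
\newcommand{\pf}[1]{\par\medskip{\it #1.}}

\begin{document}

\title{UNCONDITIONAL BOUNDED SYSTEMS AND RADEMACHER CHAOS IN SYMMETRIC SPACES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a uniformly bounded orthonormal system is unconditional in a
symmetric space $X$ on $[0,1]$ if and only if it is equivalent in $X$ to the
Rademacher system. Nothing is assumed about $X$. For subsystems of the
Rademacher chaos of any order we find the sharp density condition under which
unconditionality forces equivalence to the canonical basis of $l_2$. For index
sets of exact non-integer combinatorial dimension we describe all the spaces in
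which these properties hold. The smallest of them is a Lorentz--Zygmund space,
strictly smaller than the separable part of the corresponding exponential Orlicz
space.
\end{abstract}

\section{Introduction}

The starting point of this paper is a theorem of Astashkin on the Rademacher
chaos in symmetric spaces (s.s.) on $[0,1]$. We begin with the notation.

Let $r_k(t)={\rm sign}\,\sin 2^k\pi t$ $(k=1,2,\ldots)$ be the Rademacher
functions. For $d\ge2$, let $\D$ be the family of $d$-element subsets of $\N$,
and put $r_\gamma=\prod_{i\in\gamma}r_i$. The system
$\{r_\gamma\}_{\gamma\in\D}$ is the {\it Rademacher chaos of order $d$}.
Following Blei \cite{Bl}, we measure the density of an infinite set
$A\subset\D$ by
$$
\Psi_A(n)=\max_{V\subset\N,\ |V|=n}|\{\gamma\in A:\ \gamma\subset V\}|.
$$
If $\Psi_A(n)\asymp n^\alpha$ $(n\ge d)$, then $A$ has {\it exact dimension}
$\alpha$. We write $H_\alpha$ for the closure of $L_\infty$ in the Orlicz space
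${\rm Exp}\,L^{2/\alpha}$. The following is proved in \cite{A1,A2}.

\hd{Theorem A} {\it For a s.s. $X$, these three properties are equivalent:
$\{r_ir_j\}_{i<j}$ is unconditional in $X$; it is equivalent in $X$ to the
canonical basis of $l_2$; $H_2\subset X$.}
\medskip

Astashkin and Lykov \cite{AL1} extended Theorem A, with $H_d$ in place of $H_2$,
to sets $A\subset\D$ of full dimension $d$, in particular to $A=\D$. In
\cite{AL2} they showed that the first two properties remain equivalent if
$$
cn^\alpha\le\Psi_A(n)\le Cn^\beta,\qquad \alpha+1/\beta>2.
$$
For sets of exact dimension $\alpha>1$ and for {\it Orlicz} spaces $X$ they also
obtained the criterion ${\rm Exp}\,L^{2/\alpha}\subset X$.

Our main result (Theorem 1) needs neither a density condition nor a product
structure:
\medskip

{\it A uniformly bounded orthonormal system is unconditional in a s.s. $X$ if
and only if it is equivalent in $X$ to the Rademacher system.}
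\medskip

We then treat the other two properties in Theorem A. Unconditionality of $\ch$
implies equivalence to the basis of $l_2$ as soon as
$\sum_n1/\Psi_A(n)<\infty$, and this density condition is sharp (Theorem 3). If
$A$ has exact non-integer dimension $\alpha$, both properties are equivalent to
the imbedding into $X$ of an explicit space $E_\alpha\subsetneq H_\alpha$
(Theorem 4). On the way we prove that the chaos is a RUC-system in every s.s.
(Theorem 2).

Here are the notions involved. Throughout, $x^*$ is the non-increasing
rearrangement of $|x|$, and $\theta=(\theta_i)$ is a sequence of signs. Under an
expectation $\E$ these signs are independent and symmetric.

\hd{Definition} A non-zero Banach space $X$ of real measurable functions on
$[0,1]$ is {\it symmetric} if $y\in X$ and $x^*\le y^*$ imply $x\in X$ and
$\|x\|_X\le\|y\|_X$.
\medskip

One always has $L_\infty\subset X\subset L_1$ continuously \cite[Ch.~II]{KPS}.
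We assume neither separability nor any interpolation property of $X$.

\hd{Definition} A sequence $\{x_i\}$ of non-zero elements of $X$ is {\it
unconditional} if $\|\sum\theta_ia_ix_i\|\le D\|\sum a_ix_i\|$ for some $D$, all
signs and all finite sums. It is a {\it RUC-system} if
$\E\|\sum\theta_ia_ix_i\|\le D\|\sum a_ix_i\|$, and a {\it RUD-system} if
$\|\sum a_ix_i\|\le D\,\E\|\sum\theta_ia_ix_i\|$.
\medskip

Thus unconditionality means RUC and RUD together.

All coefficient arrays below are finitely supported. Put
$$
x^{**}(t)=\frac1t\int_0^tx^*(s)\,ds=
\inf_{c\ge0}\Big(c+\frac1t\int_0^1(|x|-c)_+\,ds\Big).\leqno(1)
$$
For fixed $t$ this is a norm, and $x^{**}(2^{-p})\le2\|x\|_p$. We write
$x\prec y$ if $x^{**}\le y^{**}$. On any finite index set, let
$$
Z_p=\Big\{z:\ |z_i|\le1,\ \sum z_i^2\le p\Big\},\qquad
K(p,a)=\sup_{z\in Z_p}\sum z_ia_i .
$$
By duality, $K(p,a)=\min\{\|a'\|_1+\sqrt p\,\|a''\|_2:\ a=a'+a''\}$. Set
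$R_a=\sum a_ir_i$. Holmstedt's formula and the theorems of Montgomery-Smith and
Hitczenko (see \cite{MS,Hi}) give, for $p\in\N$ and with absolute constants,
$$
K(p,a)\asymp\sum_{i\le p}a_i^*+\sqrt p\Big(\sum_{i>p}(a_i^*)^2\Big)^{1/2}
\asymp\|R_a\|_p\asymp R_a^{**}(2^{-p}).\leqno(2)
$$
Note that $K(\lambda p,a)\le\sqrt\lambda\,K(p,a)$ for $\lambda\ge1$, that
$x^{**}(t)$ decreases, and that $tx^{**}(t)$ increases. Hence (2) yields, with
an absolute constant $C$,
$$
\|x\|_p\le K(p,a)\quad(p=2,4,8,\ldots)\quad\Longrightarrow\quad
x\prec CR_a,\leqno(3)
$$
$$
x^{**}(2^{-5p})\ge K(p,a)\quad(p=1,2,3,\ldots)\quad\Longrightarrow\quad
R_a\prec Cx.\leqno(4)
$$
We also use the contraction principle:
$\E\|\sum\theta_ib_ix_i\|\le\E\|\sum\theta_ix_i\|$ for any seminorm, if
$|b_i|\le1$.

\section{Bounded systems as unconditional basic sequences}

\hd{Theorem 1} {\it Let $X$ be a s.s. on $[0,1]$, and let
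$$
\sup_n\|f_n\|_\infty<\infty,\qquad\inf_n\|f_n\|_1>0.
$$
The sequence $\{f_n\}$ is unconditional in $X$ if and only if it is equivalent
in $X$ to $\{r_n\}$, that is,
$\|\sum a_nf_n\|_X\asymp\|\sum a_nr_n\|_X$.}

\hd{Remark 1} Every uniformly bounded orthonormal system satisfies the
assumptions, because $\|f\|_2^2\le\|f\|_1\|f\|_\infty$. Neither assumption can
be omitted, as multiples of disjoint indicators in $L_1$ show. For
$X\supset H_1$ the theorem follows from the averaging argument of
\cite[Proposition 1]{A2}. For Sidon sets of characters, equivalence to $\{r_n\}$
goes back to Pisier and to Asmar and Montgomery-Smith (see \cite{AM}).
\medskip

The theorem rests on two inequalities, of which the first is the main one.

\hd{Proposition 1} {\it There is an absolute constant $C$ such that, for every
s.s. $X$ and all $f_1,\ldots,f_n\in X$,
$$
\Big\|\sum_{i=1}^n\|f_i\|_1\,r_i\Big\|_X\le
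C\max_{\theta_i=\pm1}\Big\|\sum_{i=1}^n\theta_if_i\Big\|_X.\leqno(5)
$$
If the functions $f_i$ are bounded, then also}
$$
\E\Big\|\sum_{i=1}^n\theta_if_i\Big\|_X\le
C\Big\|\sum_{i=1}^n\|f_i\|_\infty\,r_i\Big\|_X.\leqno(6)
$$

To prove (5) we need one distribution of signs that works for $x^{**}(t)$ at all
$t$ at once. We mix uniform signs with the signs of the $f_i$ at a random point.
This was suggested by Klartag's construction of super-Gaussian directions on the
sphere \cite{Kl}. We need three lemmas. The first is standard.

\hd{Lemma 1} {\it If $x\in L_\infty$, $y\in X$ and $x\prec y$, then
$\|x\|_X\le\|y\|_X$.}

\pf{Proof} Let $x\ne0$ and $\varepsilon>0$. Since $y^*(+0)\ge\|x\|_\infty$,
there is $\delta>0$ with $(1+\varepsilon)y^*(\delta)\ge\|x\|_\infty$. Let
$x_m\ge x^*$ and $y_m\le(1+\varepsilon)y^*$ be the nearest functions that are
constant on the intervals $((j-1)/m,j/m)$. They converge in $L_1$ to $x^*$ and
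$(1+\varepsilon)y^*$. For large $m$ we have $\int_0^tx_m\le\int_0^ty_m$ at every
$t=j/m$. Indeed, for $t\le\delta$ the integrands are ordered, and for $t>\delta$
the limiting inequality has a margin of at least $\varepsilon\int_0^\delta y^*$.
By the finite-dimensional majorization theorem, $x_m$ is a convex combination of
functions obtained from $y_m$ by permuting its values and changing their signs.
So $\|x\|_X\le(1+\varepsilon)\|y\|_X$.
\medskip

The next lemma transfers to the cube Talagrand's proof of the dual Sudakov
inequality \cite[\S3.3]{LT}.

\hd{Lemma 2} {\it Let $\|\cdot\|$ be a seminorm on $\R^n$ and $M=\E\|\theta\|$.
A subset of $Z_p$ whose points are at mutual distances greater than $8M$ has at
most $4e^p$ elements.}

\pf{Proof} For $z\in Z_p$, let $P_z$ be the measure on $\{-1,1\}^n$ with density
$\prod(1+z_i\theta_i)$ with respect to the uniform measure $P_0$. Under $P_z$
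the coordinates are independent, with means $z_i$. Symmetrization and
contraction give $\int\|\theta-z\|\,dP_z\le2M$. Hence the set
$B_z=\{\theta:\|\theta-z\|\le4M\}$ satisfies $P_z(B_z)\ge1/2$. By the
Cauchy--Schwarz inequality,
$$
1/4\le P_0(B_z)\prod(1+z_i^2)\le e^pP_0(B_z).
$$
For points at distances greater than $8M$ the sets $B_z$ are disjoint, and the
lemma follows.
\medskip

Write $F_z=\sum z_if_i$ for $z\in\R^n$, and $s_i(u)={\rm sign}\,f_i(u)$, where
${\rm sign}\,0=1$.

\hd{Lemma 3} {\it Let $p\in\N$, $N=2^{5p}$, $b\in Z_p$, and
$z(u)=(b_is_i(u))_{i=1}^n$. Then}
$$
\sum b_i\|f_i\|_1\le\int_0^1F_{z(u)}^{**}(1/N)\,du+17\,\E F_\theta^{**}(1/N).
$$

\pf{Proof} Put $h(t)=\sum b_i|f_i(t)|=F_{z(t)}(t)$. Fix
$t_1,\ldots,t_N\in[0,1]$ and set
$$
\|z\|=\max_{l\le N}|F_z(t_l)|,\qquad M=\E\|\theta\|.
$$
Apply Lemma 2 to a maximal $8M$-separated subfamily of $z(t_1),\ldots,z(t_N)$.
It follows that $\{1,\ldots,N\}$ splits into at most $4e^p$ classes such that
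$\|z(t_l)-z(t_m)\|\le16M$ whenever $l,m$ lie in one class. Let $\pi$ be a
permutation whose cycles are these classes. If $m=\pi(l)\ne l$, we use the bound
$$
h(t_l)\le|F_{z(t_m)}(t_l)|+16M.
$$
If $\pi(l)=l$, we use Khintchine's inequality in $L_1$:
$$
h(t_l)\le\sqrt p\,\Big(\sum_if_i(t_l)^2\Big)^{1/2}\le\sqrt{2p}\,M.
$$
There are at most $4e^p$ fixed points, and $4e^p\sqrt{2p}\le N$. As $\pi$ is
injective,
$$
\sum_{l=1}^Nh(t_l)\le\sum_{m=1}^N\max_{l\ne m}|F_{z(t_m)}(t_l)|
+17N\,\E\max_{l\le N}|F_\theta(t_l)|.\leqno(7)
$$
Now let the points $t_l$ be independent and uniformly distributed. For
$g\in L_1$ we have $\max_l|g(t_l)|\le c+\sum_l(|g(t_l)|-c)_+$. By (1), the mean
of this maximum is at most $g^{**}(1/N)$. Integrate (7), conditioning on $t_m$
in the $m$-th term on the right, and divide by $N$. The lemma is proved.

\pf{Proof of Proposition 1} We may assume that $a_i:=\|f_i\|_1>0$. Let
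$J_k=\{i:2^{k-1}<a_i\le2^k\}$, and let $\tilde a_i=2^k$ for $i\in J_k$.
Averaging over each $J_k$ preserves $Z_p$. So $K(p,\tilde a)$ is attained at a
vector $b\ge0$ that is constant on each $J_k$, and then
$K(p,a)\le2\sum b_ia_i$.

Let $\eta_k$ be independent symmetric signs, let $u$ be uniform on $[0,1]$ and
independent of them, and set $\sigma_i=\eta_ks_i(u)$ for $i\in J_k$. {\it The
distribution of $\sigma$ does not depend on $p$.} To use it we need Lemma 3 with
these block signs inserted, namely
$$
\sum b_ia_i\le C\big(\E F_\sigma^{**}(1/N)+\E F_\theta^{**}(1/N)
+\E F_{s(u)}^{**}(1/N)\big),\leqno(8)
$$
where $N=2^{5p}$ and $s(u)=(s_i(u))_i$. We prove (8) for the following choice of
the maximizer: $b_i=\min(1,\lambda\tilde a_i)$ with a suitable $\lambda>0$. Put
$$
G_k^u=\sum_{i\in J_k}s_i(u)f_i,\qquad \|g\|=g^{**}(1/N),
$$
and let $k_0$ be the least integer with $\lambda2^{k_0}\ge1$. We split $b$ into
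its {\it tail} $b'$ (the blocks $k<k_0$) and its {\it head} $b''$ (the blocks
$k\ge k_0$).

For the tail, $\|G_k^u\|\le\E_\eta\|F_\sigma\|$ for every $k$, by contraction.
Therefore
$$
\Big\|\sum_{k<k_0}\lambda2^kG_k^u\Big\|\le2\,\E_\eta\|F_\sigma\|,
$$
and Lemma 3 applied to $b'$ gives
$\sum b_i'a_i\le2\,\E\|F_\sigma\|+17\,\E\|F_\theta\|$.

The head is the indicator of a set $S$ with $|S|\le p$. Fix the signs
$\theta_i$, $i\in S$, and put
$T(\theta)=\{t:s_i(t)=\theta_i\ \hbox{for}\ i\in S\}$. These at most $2^p$ sets
partition $[0,1]$, and on $T(\theta)$ the function
$F^S_\theta=\sum_{i\in S}\theta_if_i$ equals $h=\sum_{i\in S}|f_i|$. We must
compare $h$ with sums over {\it all} indices. Write
$$
F_{s(u)}=F^S_{s(u)}+\sum_{k<k_0}G_k^u .
$$
The last sum need not be controlled by $F_\sigma$. We remove it by replacing, in
the third term of (8), the vector $s(u)$ with a thinned vector $\tilde s(u)$,
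defined as follows.

Number the indices so that $a_1\ge a_2\ge\ldots$, and put
$A_m=a_1+\cdots+a_m$. Let $n_0=0$, $n_1=1$, and let $n_{j+1}$ be the least $m$
with $A_m\ge2A_{n_j}$, as long as it exists. Then $A_{n_{j+1}}\le3A_{n_j}$. The
intervals $I_j=(n_{j-1},n_j]$ satisfy $\sum_{i\in I_j}a_i\ge A_{n_j}/2$. With new
independent symmetric signs $\zeta_j$, set
$$
\tilde s_i(u)=\zeta_js_i(u)\quad(i\in I_j),
$$
and $\tilde s_i(u)=0$ for the indices after the last interval. The distribution
of $\tilde s$ does not depend on $p$ either. If $S$ is non-empty, it is an
initial interval $\{1,\ldots,m\}$. Let $j$ be the largest index with $n_j\le m$.
Then $A_m\le2A_{n_j}\le4\sum_{i\in I_j}a_i$, and the indicator of $I_j$ belongs
to $Z_p$. Lemma 3 for this indicator, and contraction in $\zeta$, give
$$
\sum b_i''a_i=A_m\le4\,\E\|F_{\tilde s}\|+68\,\E\|F_\theta\|.
$$
This proves (8) with $\tilde s(u)$ in the third term, which is the form we use.

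Consequently the decreasing function
$$
y=\E F_\sigma^*+\E F_\theta^*+\E F_{\tilde s}^*
$$
satisfies $K(p,a)\le Cy^{**}(2^{-5p})$ for all $p\in\N$. The expectations here
are finite convex combinations, and all the coefficient vectors lie in
$[-1,1]^n$. So $\|y\|_X\le3\max_\theta\|F_\theta\|_X$. Now (5) follows from (4)
and Lemma 1.

For (6), observe that random variables $\xi_p\ge0$ satisfy
$$
\E\xi_p^p\le1\quad(p=2,4,8,\ldots)\quad\Longrightarrow\quad
\E\sup_p\xi_p\le3,\leqno(9)
$$
because $\sup_p\xi_p\le2+\sum_p2^{1-p}\xi_p^p$. Let now $a_i=\|f_i\|_\infty$. By
Fubini's theorem and the monotonicity of $\|R_a\|_p$ in the $|a_i|$, we have
$\E\|F_\theta\|_p^p\le\|R_a\|_p^p$. By (9), (2) and (3),
$F_\theta\prec C\xi(\theta)R_a$ with $\E\xi\le3$. Lemma 1 completes the proof.

\pf{Proof of Theorem 1} The Rademacher system is unconditional with constant $1$
in every s.s., which gives one implication. Conversely, let $\{f_n\}$ be
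unconditional with constant $D$. Proposition 1, applied to the functions
$a_nf_n$, gives
$$
\frac{\inf_n\|f_n\|_1}{CD}\,\|R_a\|_X\le\Big\|\sum a_nf_n\Big\|_X\le
CD\sup_n\|f_n\|_\infty\,\|R_a\|_X .
$$
The theorem is proved.

\section{Rademacher chaos as a RUC-system}

From now on constants may depend on $d$. For $a=(a_\gamma)_{\gamma\in\D}$ put
$$
Q_a=\sum a_\gamma r_\gamma,\qquad
w_i=\Big(\sum_{\gamma\ni i}a_\gamma^2\Big)^{1/2},\qquad
\theta a=(\theta_\gamma a_\gamma).
$$
The RUC property of the chaos is known for $X\supset H_1$ (see
\cite[Corollary 1]{A2} and \cite{AL2}) and for $X=L_\infty$ \cite{AL3}. The next
theorem extends the $L_\infty$-estimates of \cite{AL3} to all s.s.

\hd{Theorem 2} {\it For every s.s. $X$, with constants depending only on $d$,
$$
\min_\theta\|Q_{\theta a}\|_X\asymp\E\|Q_{\theta a}\|_X\asymp\|R_w\|_X .
$$
In particular, the chaos is a RUC-system in $X$, and each of its RUD-subsystems
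is unconditional.}

\pf{Proof} We first show that $\|R_w\|_X\le C\|Q_a\|_X$. Let $V$ be a subset of
$\{i:w_i\ne0\}$ and let $|\tau|\le1$. Multiply the functions $r_i$, $i\in V$, by
independent signs with mean $\tau$. This shows that
$\sum\tau^{|\gamma\cap V|}a_\gamma r_\gamma$ is an average of functions
equimeasurable with $Q_a$. It is a polynomial in $\tau$ of degree at most $d$,
so its linear coefficient has norm at most $C\|Q_a\|_X$. That coefficient is
$$
\sum_{i\in V}r_ih_i,\qquad
h_i=\sum_{\gamma\cap V=\{i\}}a_\gamma r_{\gamma\setminus\{i\}}.
$$
The $h_i$ depend only on $r_j$, $j\notin V$. Hence this sum is equimeasurable
with $\sum_{i\in V}r_i|h_i|$. Averaging over changes of sign of $r_j$,
$j\notin V$, we get
$$
\Big\|\sum_{i\in V}\|h_i\|_1r_i\Big\|_X\le C\|Q_a\|_X.
$$
The $L_1$- and $L_2$-norms are equivalent on the chaos of a fixed order
(Bonami's inequality, \cite[Ch.~VII]{Bl}). Thus
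$\|h_i\|_1\ge c\|h_i\|_2\ge c\|h_i\|_2^2/w_i$. For a uniformly chosen $V$, the
mean of $\chi_V(i)\|h_i\|_2^2$ is $2^{-d}w_i^2$. Averaging over $V$ proves the
claim. It applies to every $\theta a$, since $w$ does not depend on signs.

For the upper estimate we may assume $w_1\ge w_2\ge\ldots$ For $k\ge1$, let
$U_k$ and $T_k$ be the parts of the sum $Q_{\theta a}$ with
$2^{k-1}<\max\gamma\le2^k$ and with $\max\gamma>2^k$, respectively. Their
$L_2$-norms are at most $2^{k/2}w_{2^{k-1}}$ and $(\sum_{i>2^k}w_i^2)^{1/2}$.
Apply Khintchine's inequality in $\theta$, Fubini's theorem and (9). We obtain
$\xi=\xi(\theta)$ with $\E\xi\le6$ such that, for all $k$,
$$
\|U_k\|_{2^k}\le\xi\,2^kw_{2^{k-1}},\qquad
\|T_k\|_{2^k}\le\xi\,2^{k/2}\Big(\sum_{i>2^k}w_i^2\Big)^{1/2}.
$$
Since $U_k$ depends on $2^k$ Rademacher functions,
$\|U_k\|_\infty\le2\|U_k\|_{2^k}$. Also
$\sum_{j\le k}2^jw_{2^{j-1}}\le4\sum_{i\le2^k}w_i$. By (2),
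$$
\|Q_{\theta a}\|_{2^k}\le\sum_{j\le k}\|U_j\|_\infty+\|T_k\|_{2^k}
\le C\xi K(2^k,w).
$$
Now (3) and Lemma 1 give $\E\|Q_{\theta a}\|_X\le C\|R_w\|_X$. The theorem is
proved.

\section{Rademacher chaos and the canonical basis of $l_2$}

Call $\psi:\N\to[1,\infty)$ {\it regular} if $\psi(n)/n$ is non-decreasing and
$\psi(m)\le C(m/n)^{d-3/4}\psi(n)$ for $m\ge n$.

\hd{Theorem 3} {\it {\rm(a)} Let $A\subset\D$ satisfy
$$
\sum_{n\ge d}\frac1{\Psi_A(n)}<\infty.\leqno(10)
$$
Then for every s.s. $X$ the following are equivalent:

$1)$ $\ch$ is equivalent in $X$ to the canonical basis of $l_2$;

$2)$ $\ch$ is unconditional in $X$;

$3)$ $\ch$ is a RUD-system in $X$.

{\rm(b)} If $\psi$ is regular and $\sum1/\psi(n)=\infty$, then there are a set
$A\subset\D$ with $\Psi_A\asymp\psi$ and a s.s. $X$ for which $2)$ holds and
$1)$ fails.}

\hd{Remark 2} For example, $\Psi_A(n)\ge cn\log^\beta n$ is sufficient if
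$\beta>1$, and is not sufficient if $\beta=1$. The implications
$1)\Rightarrow2)\Rightarrow3)$ are trivial, and $3)\Rightarrow2)$ is contained
in Theorem 2. So in (a) only $2)\Rightarrow1)$ has to be proved.
\medskip

Put $\tau_k=2^{-2^k}$, and let $k_d$ be the least $k$ with $2^k\ge d$.

\hd{Lemma 4} {\it Given $c_k\ge0$ $(k_d\le k\le m)$, there is an array $a$
supported in $A$ such that $Q_a$ involves at most $2^{m+1}$ Rademacher
functions, $\|a\|_2\le\|c\|_2$, and}
$$
Q_a^{**}(\tau_k)\ge c_k\Psi_A(2^k)^{1/2}\qquad(k_d\le k\le m).
$$

\pf{Proof} Choose sets $V_k$ of cardinality $2^k$ that contain $\Psi_A(2^k)$
members of $A$. For $\gamma\in A$, let $a_\gamma$ be the largest of the numbers
$c_k\Psi_A(2^k)^{-1/2}$ with $\gamma\subset V_k$, and $a_\gamma=0$ if there are
none. Then $\|a\|_2\le\|c\|_2$. The set $\{t:r_i(t)=1,\ i\in V_k\}$ has measure
$\tau_k$, and the mean of $Q_a$ over it equals
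$\sum_{\gamma\subset V_k}a_\gamma\ge c_k\Psi_A(2^k)^{1/2}$.

\pf{Proof of Theorem 3(a)} Let the system be unconditional with constant $D$.
Set $g_m=2^{-m/2}(r_1+\cdots+r_{2^m})$. For its coefficient vector, $K(p,\cdot)$
equals $\min(p,2^m)^{1/2}$. By (2) and (3),
$$
R_b\prec C\|b\|_2\,g_m\quad\hbox{if $b$ has at most $2^{m+1}$ non-zero
entries}.\leqno(11)
$$
Let $\varepsilon>0$. By (10) there is $l\ge k_d$ with
$\sum_{k\ge l}2^k/\Psi_A(2^k)\le\varepsilon^2$. For $m>l$, apply Lemma 4 with
$c_k^2=2^k/\Psi_A(2^k)$ for $l\le k\le m$, and $c_k=0$ for $k<l$. We get
$\|a\|_2\le\varepsilon$ and $Q_a^{**}(\tau_k)\ge2^{k/2}$ for $l\le k\le m$. On
the other hand, $g_m^{**}(\tau_{k+1})\le C2^{k/2}$ and $|g_m|\le2^{m/2}$.
Therefore
$$
g_m\prec C(2^{l/2}+|Q_a|).
$$
Since $\|w\|_2=\sqrt d\,\|a\|_2$, Theorem 2, (11) and Lemma 1 give
$$
\|Q_a\|_X\le CD\|R_w\|_X\le C'D\varepsilon\|g_m\|_X.
$$
Hence
$$
\|g_m\|_X\le C2^{l/2}\|1\|_X+C''D\varepsilon\|g_m\|_X,
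$$
where $C''$ depends only on $d$. Taking $\varepsilon=1/(2C''D)$, we see that
$\sup_m\|g_m\|_X<\infty$. By (11), $\|R_b\|_X\le C_X\|b\|_2$ for all $b$. The
opposite estimate follows from $X\subset L_1$. Theorem 1 now gives $1)$.
\medskip

For part (b), and for the next section, we need a moment estimate. Let $b$ be an
array indexed by ${\bf i}\in\{1,\ldots,n\}^j$, and let $P$ be a partition of
$\{1,\ldots,j\}$. Put
$$
\|b\|_{P,p}=\sup\Big\{\sum_{\bf i}b({\bf i})\prod_{J\in P}x^J({\bf i}_J):\
x^J\in Z_p\ \ (J\in P)\Big\},
$$
where ${\bf i}_J=(i_s)_{s\in J}$. For $j=0$ this means $|b|$. We identify
$\gamma\in\D$ with an increasing $d$-tuple, and extend $a$ by zero to the other
tuples.

The next proposition is a weakened form of a recent theorem of Meller \cite{Me}.
For completeness we include a proof. It uses the same Gaussian smoothing as
\cite{Me}, a method developed for tensors by Aden-Ali \cite{AA}.

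\hd{Proposition 2} {\it For $p\ge1$ we have
$\|Q_a\|_p\le C\sum_P\|a\|_{P,p}$, where $P$ runs over the partitions of
$\{1,\ldots,d\}$.}

\pf{Proof} By the decoupling inequality \cite[Theorem 3.1.1]{PG}, $\|Q_a\|_p$ is
at most $C$ times the $L_p$-norm of
$\sum a({\bf i})\theta^1_{i_1}\cdots\theta^d_{i_d}$, where the sign vectors
$\theta^1,\ldots,\theta^d$ are independent. We integrate them out one at a time.
It is enough to prove the following. Let $b\ne0$ be an array with $j\le d$
indices, let $b_i$ be its section with last index $i$, and let $M$ be the
largest of its partition norms at level $p$. Then, for each partition $P$ of
$\{1,\ldots,j-1\}$,
$$
\Big(\E\Big\|\sum\theta_ib_i\Big\|_{P,p}^p\Big)^{1/p}\le CM.\leqno(12)
$$
For $y=(y^J)_{J\in P}$, put $B_i(y)=\langle b_i,\bigotimes y^J\rangle$. Let
$\nu_x$ be the standard Gaussian measure in $y$ with centre $x=(x^J)$, where
$x^J\in Z_p$. Set $\lambda=p/M$, $\varphi=\log\cosh$, and
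$$
W(\theta)=\int\exp\sum_i\big(\lambda\theta_iB_i-\varphi(\lambda B_i)\big)\,
d\nu_0 .
$$
Then $\E W=1$. We have $\int B_i\,d\nu_x=B_i(x)$ and
$\int\log(d\nu_x/d\nu_0)\,d\nu_x\le dp/2$. So Jensen's inequality gives
$$
\lambda\sum\theta_iB_i(x)\le\sum_i\int\varphi(\lambda B_i)\,d\nu_x
+dp/2+\log W(\theta).\leqno(13)
$$
By orthogonality, $\int B_i^2\,d\nu_x=\sum_{S\subset P}v_{S,i}^2$, where
$v_{S,i}$ is the Euclidean norm of $b_i$ contracted with all $x^J$, $J\notin S$.
Merging the blocks of $S$ with $\{j\}$ shows that $K(p,v_S)\le M$. Since
$\varphi(u+v)\le|u|+v^2/2$, the dual formula for $K$ gives
$\sum_i\varphi(\lambda v_{S,i})\le3p/2$. The function $\varphi(\sqrt u)$ is
concave and subadditive. Hence the sum on the right of (13) is at most
$2^d\cdot3p/2$. Take the supremum over $x$ in (13). As
${\mathbb P}(\log W>u)\le e^{-u}$, the $L_p$-norm of $(\log W)_+$ is at most
$p$, and (12) follows.

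\hd{Lemma 5} {\it Let $P$ be a partition of $\{1,\ldots,d\}$ and $m\in\N$.
Suppose that each array $u^J$, $J\in P$, has entries in $[0,1]$ with sum at most
$m$. Then}
$$
\sum_{{\bf i}\in A}\prod_{J\in P}u^J({\bf i}_J)\le\Psi_A(dm).
$$

\pf{Proof} The sum is linear in each $u^J$. So it suffices to consider extreme
points, which are indicators of sets of at most $m$ tuples. Together these
tuples involve at most $dm$ integers.
\medskip

Proposition 2, the Cauchy--Schwarz inequality and Lemma 5 with $u^J=(x^J)^2$
give a form of Blei's inequality \cite[Ch.~XIII]{Bl}: if $a$ is supported in
$A$, then
$$
\|Q_a\|_p\le C\Psi_A(dp)^{1/2}\|a\|_2\qquad(p\in\N).\leqno(14)
$$
We now construct sets for which a given $Q_a$ cannot be nearly extremal in (14)
for many dyadic $p$. Random sets of prescribed dimension go back to Blei and
K\"orner \cite{BK}.

\hd{Proposition 3} {\it For every regular $\psi$ there is $A\subset\D$ with
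$\Psi_A\asymp\psi$ and the following property. For each $a$ supported in $A$
there are $\beta_j\ge0$ such that $\|\beta\|_2\le\|a\|_2$ and}
$$
\|Q_a\|_{2^j}\le C\big(2^{j/2}\|a\|_2+\psi(2^j)^{1/2}\beta_j\big)
\qquad(j=0,1,\ldots).\leqno(15)
$$

\pf{Proof} For all large $k$ we have
$m_k:=\lceil\psi(2^k)\rceil\le\binom{2^k}d$. For these $k$, take disjoint sets
$V_k\subset\N$ with $|V_k|=2^k$, and put
$$
\mu_k(p)=m_k\min(1,p2^{-k})^{d-1/2}.
$$
Choose uniformly at random a family $A_k$ of $m_k$ distinct $d$-element subsets
of $V_k$. Let $n=2^k$, $1\le p\le n$ and $s=\lceil e^2\max(p,\mu_k(p))\rceil$.
The probability that some $p$-element set contains $s$ members of $A_k$ is at
most
$$
\binom np\binom{m_k}s\Big(\frac pn\Big)^{ds}\le
\Big(\frac{en}p\Big)^p\Big(\frac1e\sqrt{\frac pn}\Big)^s\le e^{-p}.
$$
Since $\sum_{p\ge1}e^{-p}<1$, we can fix $A_k$ so that
$$
\Psi_{A_k}(p)\le8\max(p,\mu_k(p))\qquad(p\in\N).\leqno(16)
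$$
Let $A=\bigcup A_k$. By regularity,
$$
\mu_k(p)\le C\psi(p),\qquad\mu_k(2^j)\le C2^{-|j-k|/4}\psi(2^j).\leqno(17)
$$
As $\psi$ is superadditive, (16) and (17) give $\Psi_A\le C\psi$. The opposite
estimate follows from $\Psi_A(2^k)\ge m_k$.

Fix $p=2^j$. Call $k$ {\it sparse} if $2^k\ge dp$ and $\mu_k(dp)\le dp$. For
such $k$ we have $\mu_k(q)\le q$ for all $q\le dp$. So the union $A'$ of the
corresponding sets $A_k$ satisfies $\Psi_{A'}(dp)\le8dp$. For every other $k$,
$\Psi_{A_k}(dp)\le8\mu_k(dp)\le C\mu_k(p)$. Apply (14) to $A'$ and to each
remaining $A_k$. In view of (17), we obtain (15) with
$$
\beta_j=c\sum_k2^{-|j-k|/8}\|a\chi_{A_k}\|_2 .
$$
By Young's inequality, $\|\beta\|_2\le\|a\|_2$ for a suitable absolute $c>0$.

\pf{Proof of Theorem 3(b)} Take $A$ from Proposition 3, and put
$\Delta_j=2^{-j}\psi(2^j)$. Then $\sum1/\Delta_j=\infty$. Starting from $n_0=0$,
choose successively finite intervals $J_s\subset\N$ and numbers $n_s$ $(s\ge1)$
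such that
$$
2^{\min J_s}\ge4^s(1+n_{s-1}),\qquad
\sigma_s:=\sum_{j\in J_s}\frac1{\Delta_j}\ge1,\qquad n_s=2^{d\max J_s}.
$$
Define
$$
N_s(x)=\frac1{\sigma_s}\sum_{j\in J_s}\frac{\|x\|_{2^j}}{2^{j/2}\Delta_j},
\qquad\|x\|_X=\|x\|_2+\sup_{s\ge1}2^sN_s(x).
$$
We have
$$
N_s(x)\le2^{-s}(1+n_{s-1})^{-1/2}\|x\|_\infty,\leqno(18)
$$
so $X$ is a s.s. Let $a$ be supported in $A$, and let $\rho(n)$ be the
$l_2$-norm of $a$ after deleting its $n$ largest entries in absolute value.

By (15) and the Cauchy--Schwarz inequality, $N_s(Q_a)\le C\|a\|_2$. Apply (18)
to the $n_{s-1}$ largest terms of $Q_a$, and the last bound to the other terms.
This gives
$$
N_s(Q_a)\le2^{-s}\|a\|_2+C\rho(n_{s-1}).
$$
A set of $p$ integers contains at most $p^d$ members of $A$. So Theorem 2 for
$L_p$, together with (2), gives
$$
\|Q_a\|_p\ge c\sqrt p\,\Big(\sum_{i>p}(w_i^*)^2\Big)^{1/2}
\ge c\sqrt p\,\rho(p^d).
$$
Thus $N_s(Q_a)\ge c\rho(n_s)$. Altogether,
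$$
\|Q_a\|_X\asymp\sup_{s\ge0}2^s\rho(n_s).
$$
The right side does not depend on signs, so $2)$ holds. If $a$ is the indicator
of $2n_s$ elements of $A$, the right side is at least $2^{s-1/2}\|a\|_2$. So
$1)$ fails. The theorem is proved.

\section{Rademacher chaos of fractional dimension}

It remains to find the analogue of the imbedding in Theorem A.

\hd{Definition} The Lorentz--Zygmund space $E_\alpha$ consists of the functions
with finite norm
$$
\|x\|_{E_\alpha}=\Big(\sum_{k\ge0}2^{-k\alpha}x^{**}(\tau_k)^2\Big)^{1/2}
\asymp\Big(\int_0^1\frac{x^{**}(t)^2}{\log^{\alpha+1}(e/t)}\,
\frac{dt}t\Big)^{1/2}.
$$

By dominated convergence, $L_\infty$ is dense in $E_\alpha$. The norm of
$H_\alpha$ is equivalent to $\sup_k2^{-k\alpha/2}x^{**}(\tau_k)$, so
$E_\alpha\subset H_\alpha$. The inclusion is strict, as the function
$\log^{\alpha/2}(e/t)\,(\log\log(e^e/t))^{-1/2}$ shows.

\hd{Theorem 4} {\it Let $A\subset\D$ have exact dimension $\alpha\in(1,d)$,
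where $\alpha$ is not an integer. For every s.s. $X$, each of the assertions
$1)$, $2)$, $3)$ of Theorem 3 is equivalent to the continuous imbedding
$E_\alpha\subset X$.}
\medskip

In particular, the criterion $H_\alpha\subset X$, which the results of
\cite{A2,AL1,AL2} suggest, is false for every such set. Necessity of the
imbedding holds for all $\alpha$.

\hd{Proposition 4} {\it Let $\Psi_A(n)\ge cn^\alpha$ $(n\ge d)$. If
$\|Q_a\|_X\le C\|a\|_2$ for all $a$ supported in $A$, then
$E_\alpha\subset X$.}

\pf{Proof} Let $x\in L_\infty$. Choose $m\ge k_d$ with
$x^{**}(\tau_{m+1})\ge\|x\|_\infty/2$. Apply Lemma 4 with
$c_k=\Psi_A(2^k)^{-1/2}x^{**}(\tau_{k+1})$. Then
$\|a\|_2\le C\|x\|_{E_\alpha}$, and $Q_a^{**}(\tau_k)\ge x^{**}(\tau_{k+1})$ for
$k_d\le k\le m$. It follows that $x^{**}\le Q_a^{**}$ on
$[\tau_{m+1},\tau_{k_d}]$. To the left of this interval $x^{**}\le2Q_a^{**}$,
and to the right $x^{**}\le\tau_{k_d}^{-1}Q_a^{**}$. By Lemma 1,
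$\|x\|_X\le C\|x\|_{E_\alpha}$. This extends to all $x\in E_\alpha$ by density,
since both spaces are complete and imbedded in $L_1$.
\medskip

For sufficiency we strengthen (14): the supremum over dyadic $p$ can be replaced
by a sum of squares.

\hd{Proposition 5} {\it Let $\Psi_A(n)\le Cn^\alpha$, where $\alpha>1$ is not an
integer. Then, for all $a$ supported in $A$,}
$$
\sum_{k\ge0}2^{-k\alpha}\|Q_a\|_{2^k}^2\le C\|a\|_2^2.\leqno(19)
$$

\pf{Proof} Fix a partition $P$ of $\{1,\ldots,d\}$ and arbitrary arrays
$x_k^J\in Z_{2^k}$ $(J\in P,\ k\ge0)$. Define $v_k\in l_2(A)$ by
$$
v_k({\bf i})=2^{-k\alpha/2}\prod_{J\in P}x_k^J({\bf i}_J).
$$
Let $\delta>0$ be the distance from $\alpha$ to the nearest integer. We claim
that
$$
|\langle v_k,v_l\rangle|\le C2^{-\delta|k-l|/4}.\leqno(20)
$$
Granting this, the Gram matrix of $\{v_k\}$ is bounded on $l_2$, so
$\sum_k\langle a,v_k\rangle^2\le C\|a\|_2^2$. Choose the $x_k^J$ so that
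$\langle a,v_k\rangle=2^{-k\alpha/2}\|a\|_{P,2^k}$. Then (19) follows from
Proposition 2.

To prove (20), let $p=2^k\le q=2^l$, $M=\sqrt{pq}$ and $\kappa=(p/q)^{1/4}$. The
array $z^J=|x_k^Jx_l^J|$ satisfies
$$
0\le z^J\le1,\qquad\sum(z^J)^2\le p,\qquad\sum z^J\le M.
$$
Split it into a {\it large} part, formed by the entries greater than $\kappa$,
and a {\it small} part. The large part has entries at most $1$ and sum at most
$p/\kappa=\kappa M$. The small part has entries at most $\kappa$ and sum at most
$M$. Accordingly,
$$
\sum_{{\bf i}\in A}\prod_{J\in P}z^J({\bf i}_J)
$$
splits into at most $2^d$ terms. Consider a term with exactly $j$ small factors.
Put $h=\kappa M$ if $j<\alpha$, and $h=M/\kappa$ if $j>\alpha$. In both cases
$h\ge1$. Moreover, the large parts, and the small parts multiplied by $h/M$,
have entries at most $1$ and sums at most $h$. By Lemma 5 the term is at most
$$
(M/h)^j\,\Psi_A(d\lceil h\rceil)\le CM^\alpha(h/M)^{\alpha-j}
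=CM^\alpha\kappa^{|\alpha-j|}\le CM^\alpha\kappa^\delta .
$$
Division by $M^\alpha$ gives (20). The proposition is proved.

\pf{Proof of Theorem 4} Since $\alpha>1$, condition (10) holds, and $1)$, $2)$,
$3)$ are equivalent. By Proposition 4, $1)$ implies $E_\alpha\subset X$.
Conversely, $x^{**}(\tau_k)\le2\|x\|_{2^k}$, so (19) gives
$\|Q_a\|_{E_\alpha}\le C\|a\|_2$. If $E_\alpha\subset X$, we get
$\|Q_a\|_X\le C\|a\|_2$. The opposite estimate follows from $X\subset L_1$ and
Bonami's inequality. The theorem is proved.
\medskip

For the remaining values of $\alpha\in(1,d)$, the dimension does not determine
the answer.

\hd{Corollary 1} {\it Let $\alpha$ be an integer, $1<\alpha<d$, and let
$A\subset\D$ have exact dimension $\alpha$. For unconditionality of $\ch$ in
$X$, the imbedding $E_\alpha\subset X$ is necessary and the imbedding
$H_\alpha\subset X$ is sufficient. Each of them is both necessary and sufficient
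for some such set $A$.}

\pf{Proof} Necessity follows from Theorem 3(a) and Proposition 4, and
sufficiency from (14). The function $\psi(n)=n^\alpha$ is regular. For the
corresponding set from Proposition 3, inequality (15) implies (19). So for this
set the criterion is $E_\alpha\subset X$. Now let $A$ consist of all
$\gamma\in\D$ containing $\{1,\ldots,d-\alpha\}$. Then $\ch$ is a complete chaos
of order $\alpha$ multiplied by a fixed function of modulus $1$. By \cite{AL1},
for this set the criterion is $H_\alpha\subset X$.

\end{document}
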